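\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SF}{\mathrm{SF}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Schur polynomials without subtraction]
{Schur Polynomials without Subtraction:\\
Positive Refactorization, Root Squaring, and Circuit Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

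\subjclass[2020]{Primary 68Q25, 05E05; Secondary 15A23, 15B48, 65G50}
\keywords{Schur polynomial; subtraction-free complexity; semiring complexity;
positive bidiagonal factorization; root squaring; high relative accuracy}

\begin{abstract}
A subtraction-free circuit uses only addition, multiplication, and division.
Two size bounds are known for such circuits computing a Schur polynomial
\(s_\lambda(x_1,\ldots,x_k)\).  One is cubic in \(k+\lambda_1\), and hence
exponential in the binary length of \(\lambda\).  The other is logarithmic in
\(\lambda_1\) but exponential in \(k^2\).  Fomin, Grigoriev, Nogneng, and
Schost asked for a natural bound that strengthens both.  We solve this problem
by storing matrices through positive bidiagonal factors instead of entries.

First, every Schur polynomial has a subtraction-free circuit of size
\[
 O\bigl(k^3\log(2+\lambda_1/k)\bigr).
\]
A root-squaring identity halves all the exponents of the bialternant at once,
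and positive refactorization keeps the resulting matrix in a form with
\(O(k^2)\) parameters.  Consequently, the subtraction-free complexity of a
Schur polynomial is at most quartic in its unrestricted complexity.

Second, the circuit is accurate in floating-point arithmetic.  If the repeated
squares of the variables are supplied to working precision, its relative error
is of the order of its size bound times the unit roundoff.

Third, skew Schur polynomials also have subtraction-free circuits of size
polynomial in the number of variables and the binary length of the shape.
Without division, Schur polynomials have circuits of size
\(O(8^k\log(2+\lambda_1))\).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Schur polynomials have nonnegative coefficients, but their efficient formulas
are determinants.  For a partition
\(\lambda=(\lambda_1\ge\cdots\ge\lambda_k\ge0)\), the bialternant formula
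\begin{equation}
\label{eq:bialternant}
 s_\lambda(x_1,\ldots,x_k)
 =\frac{\det\bigl[x_j^{\lambda_i+k-i}\bigr]_{i,j=1}^k}
 {\prod_{u<v}(x_u-x_v)}
\end{equation}
can be evaluated by repeated squaring and Gaussian elimination.  The cost is
polynomial in \(k\) and \(\log\lambda_1\), but the computation relies on
cancellation.  The sum over semistandard tableaux has no cancellation, but it
has a very large number of terms.

Subtraction-free complexity measures the price of avoiding cancellation.  Let
\(\SF(f)\) be the least number of additions, multiplications, and divisions
that produce \(f\) from the variables and the constant \(1\).  Let \(\SR(f)\),
the semiring complexity, be the corresponding number when division is also
forbidden.  Thus \(\SF(f)\le\SR(f)\).  The work of Koev \cite{Koev} and of
Fomin, Grigoriev, and Koshevoy \cite{FGK} gives
\begin{equation}
\label{eq:old-cubic}
 \SF(s_\lambda)=O\bigl((k+\lambda_1)^3\bigr).
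\end{equation}
Fomin, Grigoriev, Nogneng, and Schost \cite[Theorem~1.1]{FGNS} proved
\begin{equation}
\label{eq:old-log}
 \SR(s_\lambda)=O(C\log\lambda_1),
\end{equation}
where \(C\) depends on \(k\) and on the column lengths of \(\lambda\), and
contains the factor \(2^{k^2}\).  Neither bound is polynomial in the size of
the input when \(\lambda\) is written in binary.  In \cite[Section~2]{FGNS}
they posed the problem of finding a natural upper bound on \(\SF(s_\lambda)\)
that strengthens \eqref{eq:old-cubic} and \eqref{eq:old-log} simultaneously.

Three questions arise.  Is there such a bound, and can it be polynomial in
\(k\) and \(\log\lambda_1\)?  Does the corresponding circuit retain the
numerical accuracy that motivates the model?  What remains true for skew
shapes, and for circuits without division?

Our approach shares a viewpoint with the study of positive bidiagonal factorizations by
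Ma\~nas \cite{Manas}.  There the ordered factors of a banded matrix are the
primary data, and adjacent factors are exchanged by a local refactorization
that preserves positivity.  That work uses the exchanges to obtain spectral
information.  We use a related exchange to prevent a long product of factors from growing.
The main results follow the three questions.

\begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=*]
\item \emph{Schur polynomials have subtraction-free circuits of polynomial
size in the binary length of the partition.}
Theorem~\ref{thm:main} gives
\[
 \SF\bigl(s_\lambda(x_1,\ldots,x_k)\bigr)
 =O\bigl(k^3\log(2+\lambda_1/k)\bigr),
\]
with an absolute constant.  The right-hand side is \(O(k^2(k+\lambda_1))\), so
it strengthens \eqref{eq:old-cubic}.  It also strengthens the bound on \(\SF\)
given by \eqref{eq:old-log}, with \(k^3\) in place of \(C\).  This solves the
problem of \cite{FGNS}.  It follows that subtraction saves at most a fourth
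power for any Schur polynomial (Corollary~\ref{cor:quartic}).

\item \emph{The same circuit has high relative accuracy.}
Every stored parameter enters the result affinely, with nonnegative
coefficients.  Rounding errors therefore add up and are never amplified
(Theorem~\ref{thm:error}).  Apart from the computation of the numbers
\(x_j^{2^q}\), the error bound depends only logarithmically on \(\lambda_1\).

\item \emph{Powers of bidiagonal products handle skew shapes and
division-free circuits.}
For a skew shape \(\lambda/\mu\) with \(\ell\) rows, Theorem~\ref{thm:skew}
gives a subtraction-free circuit of size polynomial in \(k\), \(\ell\), and
\(\log\lambda_1\).  Theorem~\ref{thm:semiring} replaces the constant \(C\) in
\eqref{eq:old-log} by \(8^k\), in the semiring model itself.
\end{enumerate}

The earlier work closest to these results falls into three groups.

Accurate evaluation of Schur polynomials was studied by Demmel and Koev
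\cite{DemmelKoev}, and later in \cite{Koev,CDEKK}.  Koev \cite{Koev} showed
that products, submatrices, and determinants of totally nonnegative matrices
can be computed from their bidiagonal decompositions without subtraction.  The
local updates of Section~\ref{sec:staircase} are versions of his algorithms
adapted to a sparse shape, and Lemma~\ref{lem:powers} is a special case of his
product algorithm.  The cluster transformations of \cite{FGK} treat skew,
double, and supersymmetric Schur polynomials as well.  The costs in these works
grow at least linearly with \(\lambda_1\).

The local exchange itself is classical.  It is the three-term relation among
elementary bidiagonal matrices \cite{Lusztig,BFZ}, which also underlies
birational row insertion \cite{NoumiYamada}.  In \cite[Lemma~2.2]{Manas} an
upper factor is exchanged with a lower one.  Here an upper factor is exchanged
with the inverse of an upper bidiagonal matrix.

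Finally, passing from \(x_j\) to \(x_j^2\) is Graeffe's root squaring.  It is
used in \cite{FGNS} to compute one complete symmetric polynomial without
subtraction, and by Bostan and Mori \cite{BostanMori} to compute one term of a
linear recurrence.  Multiplying by a polynomial with negative zeros and keeping
every second coefficient is also a standard totally nonnegative operation in
subdivision theory \cite{GoodmanMicchelli}.  The new step is to apply root
squaring to all the rows of the bialternant together, while retaining their
minors in \(O(k^2)\) positive parameters.

Section~\ref{sec:staircase} introduces staircase factorizations and their
updates.  Section~\ref{sec:Schur} proves the main bound and gives an exact
example.  Section~\ref{sec:error} treats rounding errors, and
Section~\ref{sec:powers} treats skew shapes and the semiring model.

\section{Positive refactorization and staircase matrices}
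\label{sec:staircase}

This section constructs the form in which matrices are stored.
Subsection~\ref{subsec:exchange} gives the local exchange.
Subsection~\ref{subsec:staircase} defines staircase factorizations and shows
how they absorb one elementary factor.  Subsection~\ref{subsec:operations}
derives the three operations needed later.

We fix two conventions.  A \emph{weight} is either zero or a rational function
computed by a subtraction-free circuit.  A nonzero weight is positive at every
positive point, and a sum of weights vanishes only if every summand does.  The
zero weights are therefore known when the circuit is constructed, and
operations involving them are omitted.  An \emph{operation} always means an
addition, multiplication, or division of nonzero weights.

Vectors are row vectors.  Columns are indexed by a set of integers, and \(c^-\)
and \(c^+\) denote the neighbors of \(c\) in that set.  Deleting a column does
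not rename the others.  The notation \([a,b]\) refers to the columns between
\(a\) and \(b\) inclusive.  We write \(e_c\) for a coordinate vector and put
\[
 X_c(t)\coloneq I+tE_{c,c^+},
\]
where \(E_{c,c^+}\) is a matrix unit.  Right multiplication by \(X_c(t)\) adds
\(t\) times column \(c\) to column \(c^+\).  The matrices \(X_c(s)\) and
\(X_d(t)\) commute unless \(c\) and \(d\) are neighbors.

\subsection{The positive exchange}
\label{subsec:exchange}

\begin{definition}[Chains]
A \emph{chain} with \emph{window} \([a,b]\), \(a\le b\), is a product
\[
 R=X_a(h_a)X_{a^+}(h_{a^+})\cdots X_{b^-}(h_{b^-})
\]
with weights \(h_c\).  We put \(h_c=0\) unless \(a\le c<b\).
\end{definition}

For \(c<d\), the entry \(R_{c,d}\) is \(h_ch_{c^+}\cdots h_{d^-}\).  The inverse
of \(R\) is the bidiagonal matrix \(I-\sum_ch_cE_{c,c^+}\).  A window can be
extended to the right by zero weights without changing \(R\).

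\begin{lemma}[Positive exchange]
\label{lem:exchange}
Let \(R\) be a chain with window \([a,b]\), let \(a\le c<b\), and let
\(t\ne0\) be a weight.  Then
\[
 R\,X_c(t)=X_{c^+}(t')\,R',
\]
where \(R'\) is a chain with the same window,
\begin{equation}
\label{eq:exchange}
 h'_c=h_c+t,\qquad
 h'_{c^+}=\frac{h_ch_{c^+}}{h_c+t},\qquad
 t'=\frac{t\,h_{c^+}}{h_c+t},
\end{equation}
and all other weights are unchanged.  The new weights cost at most four
operations.  If \(t'\ne0\), then \(c^+<b\).
\end{lemma}

\begin{proof}
If \(c^+=b\), the two rightmost factors combine into \(X_c(h_c+t)\), and
\(t'=0\).  Otherwise, move \(X_c(t)\) to the left until it meets
\(X_{c^+}(h_{c^+})\).  Multiplication of \(3\times3\) matrices gives
\[
 X_c(h_c)X_{c^+}(h_{c^+})X_c(t)
 =X_{c^+}(t')X_c(h'_c)X_{c^+}(h'_{c^+}).
\]
The factor \(X_{c^+}(t')\) commutes with all the factors to its left.  The
denominator \(h_c+t\) is nonzero because \(t\ne0\).  Computing \(h_c+t\), the
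quotient \(h_{c^+}/(h_c+t)\), and two products gives \eqref{eq:exchange}.
\end{proof}

\subsection{Staircase factorizations}
\label{subsec:staircase}

\begin{definition}[Staircase factorization]
A \emph{staircase factorization} of a matrix \(A\) with rows
\(A_1,\ldots,A_r\) consists of weights \(\sigma_i\) and chains \(R_i\) with
windows \([a_i,b_i]\) such that
\[
 a_1\le\cdots\le a_r,\qquad b_1\le\cdots\le b_r,\qquad
 A_i=\sigma_i\,e_{a_i}R_iR_{i-1}\cdots R_1 .
\]
\end{definition}

Each chain is upper triangular, and \(R_j\) with \(j\le i\) does not move any
entry beyond column \(b_i\).  Hence row \(i\) is supported in \([a_i,b_i]\).
The definition can also be written recursively as
\begin{equation}
\label{eq:recursive}
 A=\begin{bmatrix}\sigma_1e_{a_1}\\ A^\flat\end{bmatrix}R_1,
\end{equation}
where \(A^\flat\) has the staircase factorization given by the data with
indices \(2,\ldots,r\).

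\begin{lemma}[Insertion of an elementary factor]
\label{lem:insertion}
Let \(A\) have a staircase factorization in which no window ends at \(c\).  Then
\(AX_c(t)\) has a staircase factorization with the same windows.  It is
obtained by at most one exchange in each chain.  An exchange in \(R_i\), if it
occurs, takes place at a column \(c'\) with \(a_i\le c'<b_i\) that lies between
\(0\) and \(i-1\) steps to the right of \(c\).
\end{lemma}

\begin{proof}
We may assume \(t\ne0\), and we argue by induction on \(r\), using
\eqref{eq:recursive}.

If \(c<a_1\), then column \(c\) of \(A\) is zero and \(AX_c(t)=A\).

If \(c>b_1\), then \(X_c(t)\) commutes with \(R_1\) and fixes \(e_{a_1}\).  It
remains to insert \(X_c(t)\) into \(A^\flat\).

If \(a_1\le c<b_1\), Lemma~\ref{lem:exchange} gives
\[
 AX_c(t)=
 \begin{bmatrix}\sigma_1e_{a_1}\\ A^\flat X_{c^+}(t')\end{bmatrix}R'_1,
\]
because \(a_1<c^+\).  If \(t'=0\), the update is complete.  Otherwise
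\(c^+<b_1\le b_i\) for every \(i\), so the induction hypothesis applies to
\(A^\flat X_{c^+}(t')\).

The position of the pending factor advances by at most one column for each
chain that it passes.  This proves the last assertion.
\end{proof}

\subsection{Bidiagonal multiplication, column deletion, and determinants}
\label{subsec:operations}

The costs below depend on the lengths of the windows and not on the distances
between them.  This is essential, because the windows used in
Section~\ref{sec:Schur} may be about \(\lambda_1\) columns apart.

\begin{proposition}[Multiplication by a bidiagonal matrix]
\label{prop:bidiagonal}
Let the columns be indexed by \(\Z\), and let \(S\) be the shift
\(e_cS=e_{c+1}\).  If \(A\) has a staircase factorization with windows
\([a_i,b_i]\), then \(A(I+tS)\) has one with windows \([a_i,b_i+1]\).  It is
computed in at most \(4\sum_{i=1}^r(b_i-a_i+r)\) operations.
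\end{proposition}

\begin{proof}
Since the nonzero columns of \(A\) lie in \([a_1,b_r]\),
\[
 A(I+tS)=A\,X_{b_r}(t)X_{b_r-1}(t)\cdots X_{a_1}(t).
\]
Insert the factors in the order written.  Before inserting \(X_c(t)\), extend to
\(c+1\) every window that ends at \(c\).  The right endpoints remain weakly
increasing, each window is extended exactly once, and
Lemma~\ref{lem:insertion} applies at every step.  By that lemma, the insertion
of \(X_c(t)\) can cause an exchange in \(R_i\) only if
\(a_i-(r-1)\le c\le b_i\).  There are \(b_i-a_i+r\) such values of \(c\).
\end{proof}

\begin{proposition}[Deletion of a column]
\label{prop:deletion}
Let \(A\) have a staircase factorization in which no window equals \(\{c\}\), and
let \(\nu_c\) be the number of windows containing \(c\).  The matrix obtained by
deleting column \(c\) has a staircase factorization with windows
\([a_i,b_i]\setminus\{c\}\).  It is computed in at most \(4r\nu_c\) operations.
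\end{proposition}

\begin{proof}
Let \(D\) be the matrix that deletes column \(c\) by right multiplication.  We
again use \eqref{eq:recursive} and induction on \(r\).  If \(c<a_1\), the column
lies in no window and nothing has to be computed.  If \(c>b_1\), then
\(R_1D=DR_1\), and it suffices to delete the column from \(A^\flat\).

Suppose that \(a_1\le c\le b_1\), and let \(h_d\) be the weights of \(R_1\).
Let \(R'_1\) be obtained from \(R_1\) by deleting row and column \(c\).  It is a
chain with window \([a_1,b_1]\setminus\{c\}\).  When \(a_1<c<b_1\), its only new
weight is \(h'_{c^-}=h_{c^-}h_c\); otherwise it has no new weight.  We claim that
\begin{equation}
\label{eq:deletion}
 R_1D=X_c(h_c)\,D\,R'_1,
\end{equation}
where \(X_c(0)=I\).  For \(d\ne c\), row \(d\) of either side is row \(d\) of
\(R'_1\).  Row \(c\) of either side is \(h_ce_{c^+}R'_1\), because
\(e_cR_1=e_c+h_ce_{c^+}R_1\).  This proves \eqref{eq:deletion}, and hence
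\[
 AD=\begin{bmatrix}\sigma_1e_{a_1}X_c(h_c)D\\
 A^\flat X_c(h_c)D\end{bmatrix}R'_1 .
\]
The first row in the brackets is \(\sigma_1e_{a_1}\) if \(a_1<c\).  If
\(a_1=c\), then \(c<b_1\) by hypothesis, and that row is
\(\sigma_1h_ce_{c^+}\).  In both cases it is supported at the left endpoint of
the new window.

If \(h_c\ne0\), then \(c<b_1\le b_i\) for every \(i\), so
Lemma~\ref{lem:insertion} inserts \(X_c(h_c)\) into \(A^\flat\) without changing
its windows.  The induction hypothesis then deletes column \(c\) from the
result.  Removing \(c\) from all the windows preserves the order of their
endpoints.  Each window containing \(c\) causes at most one multiplication and
one insertion, hence at most \(1+4(r-1)\le4r\) operations.
\end{proof}

\begin{corollary}[Determinants]
\label{cor:determinant}
The determinant of an \(r\times r\) matrix is computed from a staircase
factorization in \(O(r^3)\) operations.
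\end{corollary}

\begin{proof}
Extend all the windows to the last column.  If \(a_1\) is not the first column,
the determinant is zero.  Otherwise, \eqref{eq:recursive} and \(\det R_1=1\)
show that \(\det A\) equals \(\sigma_1\) times the determinant of \(A^\flat\)
with its first column deleted.  For \(r\ge2\), no window consists of the first
column alone, so this deletion costs \(O(r^2)\) operations by
Proposition~\ref{prop:deletion}.  Induction on \(r\) finishes the proof.
\end{proof}

\section{Root squaring and the complexity of Schur polynomials}
\label{sec:Schur}

We now apply these operations to the numerator of \eqref{eq:bialternant}.
Subsection~\ref{subsec:halving} halves all its exponents at a cost of
\(O(k^3)\).  Subsection~\ref{subsec:terminal} evaluates the quotient once the
exponents are at most \(k\) in absolute value.  Subsection~\ref{subsec:bound}
combines the two steps.

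Let \(A\) have \(k\) rows, columns indexed by \(\Z\), and finitely many nonzero
entries.  For indeterminates \(y=(y_1,\ldots,y_k)\), put
\begin{equation}
\label{eq:Phi}
 p_i(w)\coloneq\sum_cA_{i,c}w^{-c},\qquad
 \Phi(A;y)\coloneq
 \frac{\det\bigl[p_i(y_j)\bigr]_{i,j=1}^k}{\prod_{u<v}(y_u-y_v)}.
\end{equation}
Right multiplication of \(A\) by \(I+tS\) multiplies every \(p_i(w)\) by
\(1+t/w\).  Powers of a list of variables are taken componentwise.

\subsection{The halving identity}
\label{subsec:halving}

\begin{lemma}[Root squaring]
\label{lem:halving}
Let \(A'\) be the matrix whose column \(c\) is column \(2c\) of
\(A(I+y_1S)\cdots(I+y_kS)\).  Then
\begin{equation}
\label{eq:halving}
 \Phi(A;y)=\Phi(A';y^2)\prod_{u<v}\frac{y_uy_v}{y_u+y_v}.
\end{equation}
\end{lemma}

\begin{proof}
Put \(P_i(w)=p_i(w)\prod_{v}(1+y_v/w)\), and let \(p'_i\) be the Laurent
polynomial of row \(i\) of \(A'\).  By definition,
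\(2p'_i(w^2)=P_i(w)+P_i(-w)\).  Since \(P_i(-y_u)=0\),
\[
 p'_i(y_u^2)=\tfrac12P_i(y_u)
 =p_i(y_u)\prod_{v\ne u}\frac{y_u+y_v}{y_u}.
\]
The last product does not depend on \(i\).  Therefore
\[
 \det\bigl[p'_i(y_j^2)\bigr]
 =\det\bigl[p_i(y_j)\bigr]\prod_{u<v}\frac{(y_u+y_v)^2}{y_uy_v}.
\]
Division by \(\prod_{u<v}(y_u^2-y_v^2)\) gives \eqref{eq:halving}.
\end{proof}

\begin{proposition}[Cost of one halving]
\label{prop:halving}
Suppose that \(y_1,\ldots,y_k\) are nonzero weights and that \(A\) has a
staircase factorization with \(b_i-a_i\le k\) for every \(i\).  Then \(A'\) has
a staircase factorization with windows
\begin{equation}
\label{eq:windows}
 [a'_i,b'_i]=\bigl[\lceil a_i/2\rceil,\ \lfloor(b_i+k)/2\rfloor\bigr].
\end{equation}
It is computed in at most \(20k^3\) operations, and \(b'_i-a'_i\le k\).
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:bidiagonal} to the \(k\) factors \(I+y_jS\).
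Throughout this process the endpoints of each window differ by at most \(2k\).
Each factor thus costs at most \(4k\cdot3k\) operations, for a total of
\(12k^3\).  The windows become \([a_i,b_i+k]\).

Next delete the odd columns.  Those lying in no window cost nothing.  Every
window contains an even column, so Proposition~\ref{prop:deletion} applies to
the others.  A window contains at most \(k+1\) odd columns, and hence the
deletions cost at most \(4k\cdot k(k+1)\le8k^3\) operations.  Renaming column
\(2c\) as \(c\) gives \eqref{eq:windows}.  Finally,
\(b'_i-a'_i\le(b_i+k-a_i)/2\le k\).
\end{proof}

\subsection{The terminal step}
\label{subsec:terminal}

For a polynomial \(P\), let \(P[y_1,\ldots,y_j]\) denote its divided
difference.  Newton's interpolation formula gives, for any polynomials
\(P_1,\ldots,P_k\),
\begin{equation}
\label{eq:Newton}
 \det\bigl[P_i(y_j)\bigr]
 =\det\bigl[P_i[y_1,\ldots,y_j]\bigr]\prod_{u<v}(y_v-y_u).
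\end{equation}
The divided differences are obtained below by Horner's scheme, which involves
no subtraction.

\begin{proposition}[Evaluation on a short interval]
\label{prop:terminal}
Suppose that \(y_1,\ldots,y_k\) are nonzero weights and that \(A\) has a
staircase factorization whose windows lie in \([-k,k-1]\).  In \(O(k^3)\)
operations one can compute a staircase factorization of a \(k\times k\) matrix
\(G\), together with \(\det G\), such that
\[
 \Phi(A;y)=\frac{\det G}{(y_1\cdots y_k)^{k-1}} .
\]
\end{proposition}

\begin{proof}
Retain only the columns \([-k,k-1]\), and extend all the windows to \(k-1\).
Put \(P_i(w)=w^{k-1}p_i(w)\).  From left to right, row \(i\) lists the
coefficients of the polynomial \(P_i\) in order of decreasing degree.  For
\(j=1,\ldots,k\) in turn, multiply on the right by
\[
 X_{-k}(y_j)X_{-k+1}(y_j)\cdots X_{k-1-j}(y_j).
\]
This is Horner's division by \(w-y_j\) of the polynomial stored in the columns
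\([-k,k-j]\).  It leaves the remainder in column \(k-j\) and the quotient in the
preceding columns.  By induction, that remainder is \(P_i[y_1,\ldots,y_j]\).

Let \(G\) consist of the columns \([0,k-1]\) of the result, so that
\(G_{i,k-j}=P_i[y_1,\ldots,y_j]\).  Reversing the order of the columns in
\eqref{eq:Newton} gives
\[
 \det G=\frac{\det[P_i(y_j)]}{\prod_{u<v}(y_u-y_v)}
 =(y_1\cdots y_k)^{k-1}\Phi(A;y).
\]
There are at most \(2k^2\) elementary factors, all at columns smaller than
\(k-1\).  By Lemma~\ref{lem:insertion}, each costs at most \(4k\) operations.
The \(k\) negative columns are removed by Proposition~\ref{prop:deletion}, and
\(\det G\) is computed by Corollary~\ref{cor:determinant}.  Each of these three
stages costs \(O(k^3)\).
\end{proof}

\subsection{The complexity bound}
\label{subsec:bound}

\begin{theorem}[Subtraction-free complexity of Schur polynomials]
\label{thm:main}
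For every \(k\ge1\) and every partition \(\lambda\) with at most \(k\) parts,
\[
 \SF\bigl(s_\lambda(x_1,\ldots,x_k)\bigr)
 =O\bigl(k^3\log(2+\lambda_1/k)\bigr),
\]
where the implied constant is absolute.
\end{theorem}

\begin{proof}
Put \(l_i=\lambda_i+k-i\), and let \(A^{(0)}\) have the rows \(e_{-l_i}\).
Since \(l_1>\cdots>l_k\ge0\), it has the staircase factorization with
\(\sigma_i=1\), \(R_i=I\), and \(a_i=b_i=-l_i\).  By \eqref{eq:bialternant},
\(\Phi(A^{(0)};x)=s_\lambda(x)\).  Set
\[
 m\coloneq\bigl\lceil\log_2(1+\lambda_1/k)\bigr\rceil .
\]
For \(0\le q<m\), obtain \(A^{(q+1)}\) from \(A^{(q)}\) by
Proposition~\ref{prop:halving}, with \(y=x^{2^q}\).  Induction on \(q\), using
\eqref{eq:windows}, shows that the windows of \(A^{(q)}\) satisfy
\[
 b_i-a_i\le k,\qquad a_i\ge-\,l_1/2^q,\qquad b_i\le k-1 .
\]
Because \(l_1<k+\lambda_1\le2^mk\), the windows of \(A^{(m)}\) lie in
\([-k,k-1]\).  Proposition~\ref{prop:terminal}, with \(y=x^{2^m}\), now produces
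a matrix \(G\).  Together with Lemma~\ref{lem:halving} it gives
\begin{equation}
\label{eq:formula}
 s_\lambda(x)=
 \frac{\det G}{\bigl(x_1^{2^m}\cdots x_k^{2^m}\bigr)^{k-1}}
 \prod_{q=0}^{m-1}\prod_{u<v}
 \frac{x_u^{2^q}x_v^{2^q}}{x_u^{2^q}+x_v^{2^q}} .
\end{equation}
The powers \(x_j^{2^q}\) cost \(km\) operations.  The determinant costs
\(20k^3m+O(k^3)\), and the remaining factors cost \(O(k^2(m+1))\).  Finally,
\(m+1=O(\log(2+\lambda_1/k))\).
\end{proof}

Only the \(O(k^2)\) columns lying in a window are examined at each step.  The
circuit can therefore be constructed in time polynomial in \(k\) and
\(\log\lambda_1\).  Formula \eqref{eq:formula} is valid at every positive
point, including those with repeated coordinates.

Let \(\AC(f)\) denote the arithmetic complexity of \(f\) when all four
operations and arbitrary constants are allowed.

\begin{corollary}[The gain from subtraction is polynomial]
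\label{cor:quartic}
If \(k\ge2\) and \(\lambda\) is a nonzero partition with at most \(k\) parts,
then
\[
 \max\{k-1,\log_2|\lambda|\}\le\AC(s_\lambda)\le\SF(s_\lambda)
 =O\bigl(\AC(s_\lambda)^4\bigr).
\]
\end{corollary}

\begin{proof}
The polynomial \(s_\lambda\) depends on all \(k\) variables, so at least
\(k-1\) operations are needed.  Define the degree of a rational function as the
larger of the degrees of its numerator and denominator in lowest terms.  The
degree of a sum, difference, product, or quotient is at most the sum of the two
degrees.  Thus \(s\) operations produce degree at most \(2^s\), whereas
\(s_\lambda\) has degree \(|\lambda|\).  The upper bound follows by inserting
these two estimates into Theorem~\ref{thm:main}.
\end{proof}

\begin{example}[An exact computation with three variables]
Take \(\lambda=(3,1,0)\) and \(x=(1,2,3)\), so that \(m=1\).  The initial rows
represent \(w^5\), \(w^2\), and \(1\).  Multiply them by
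\[
 \prod_j(1+x_j/w)=1+6w^{-1}+11w^{-2}+6w^{-3}
\]
and retain the even powers.  The rows of \(A^{(1)}\) represent
\[
 6w^2+6w,\qquad w+11,\qquad 1+11w^{-1}.
\]
Its staircase factorization is
\[
 (\sigma_1,\sigma_2,\sigma_3)=(6,1,1),\qquad
 R_1=X_{-2}(1),\quad R_2=X_{-1}(11),\quad R_3=X_0(11).
\]
The terminal step at \(y=(1,4,9)\) gives, in factorized form,
\[
 G=\begin{bmatrix}966&636&12\\25&76&12\\1&16&12\end{bmatrix},
 \qquad \det G=516240 .
\]
Formula \eqref{eq:formula} yields
\[
 s_{(3,1)}(1,2,3)
 =\frac{516240}{36^2}\cdot\frac23\cdot\frac34\cdot\frac65=239 .
\]
The Jacobi--Trudi identity gives the same value, \(90\cdot6-301\).
\end{example}

\section{Rounding errors}
\label{sec:error}

Absence of subtraction does not by itself bound the accumulated error, because
a circuit may reuse a rounded value many times.  This section shows that the
circuit of Theorem~\ref{thm:main} does not amplify errors.  We follow the usual
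argument for bidiagonal decompositions, in which a rounded update is viewed as
an exact update followed by a small change of the parameters; compare
\cite{Koev}.

Assume that each operation returns its exact result multiplied by a factor in
\([e^{-\varepsilon},e^{\varepsilon}]\), and that there is no overflow or
underflow.

\begin{theorem}[High relative accuracy]
\label{thm:error}
Let \(x_1,\ldots,x_k>0\).  Suppose that each number \(x_j^{2^q}\),
\(0\le q\le m\), is supplied up to a factor in
\([e^{-2\varepsilon},e^{2\varepsilon}]\).  Then the circuit of
Theorem~\ref{thm:main} returns \(e^\theta s_\lambda(x)\), where
\[
 |\theta|=O\bigl(\varepsilon\,k^3\log(2+\lambda_1/k)\bigr).
\]
\end{theorem}

\begin{proof}
In \eqref{eq:formula}, the denominator and the double product together
contribute \(O(\varepsilon k^2(m+1))\) to \(|\theta|\).  It remains to treat
\(\det G\).

Between two local updates, the computation stores a matrix in the nested form
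\eqref{eq:recursive}, possibly with pending factors \(X_c(t)\) and \(D\) between
consecutive chains.  In the determinant stage it also stores a scalar
multiplier.  Call the scalars in this expression its \emph{parameters}.  Let
\(V\) be the value of \(\det G\) that would result if the computation were
completed exactly from this state, with the exact powers \(x_j^{2^q}\).
Rounding does not change which parameters vanish, and exact updates leave \(V\)
unchanged.

We claim that \(V\) is an affine function of each parameter, with nonnegative
coefficients.  The remaining steps multiply the stored matrix by elementary
factors, delete columns, and take a determinant.  By the Cauchy--Binet formula,
\(V\) is a nonnegative combination of the maximal minors of the stored matrix,
with coefficients independent of the parameters of that matrix.  These minors
are the coordinates of the exterior product of its rows.  By
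\eqref{eq:recursive}, this exterior product is built by three kinds of linear
maps:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item an exterior power of \(X_c(t)\), whose entries are \(0\), \(1\), or \(t\);
\item an exterior power of a column deletion, whose entries are \(0\) or \(1\);
\item exterior multiplication on the left by \(\sigma_ie_{a_i}\), applied to a
multivector supported on columns \(c\ge a_i\), so that no sign appears.
\end{enumerate}
Each parameter occurs in only one of these maps, which proves the claim.
Consequently, multiplying one parameter by \(e^\delta\) changes \(\log V\) by at
most \(|\delta|\).

A rounded exchange is an exact exchange followed by changes of the three
parameters in \eqref{eq:exchange}, each by a factor in
\([e^{-3\varepsilon},e^{3\varepsilon}]\).  A rounded product in the deletion or
determinant stage changes one parameter by a factor in
\([e^{-\varepsilon},e^\varepsilon]\).  Inserting \(X_c(t)\) with an inexact
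power \(t\) changes one parameter by a factor in
\([e^{-2\varepsilon},e^{2\varepsilon}]\), and it has no effect when \(c\) lies in
no window.  There are \(O(k^3(m+1))\) events of these kinds.  Adding their
contributions to \(\log V\) proves the theorem.
\end{proof}

\begin{remark}[The repeated squares]
Squaring \(q\) times with roundoff \(\varepsilon'\) produces a logarithmic error
smaller than \(2^q\varepsilon'\).  The hypothesis of Theorem~\ref{thm:error} is
therefore met by performing the \(km\) squarings with \(m\) additional bits and
rounding each result once.  All the other operations use working precision.
\end{remark}

\section{Powers of bidiagonal products}
\label{sec:powers}

The identity \eqref{eq:halving} depends on the bialternant formula and on a
division.  This section uses powers of one \(k\times k\) product of bidiagonal
factors instead.  Subsection~\ref{subsec:skew} keeps these powers in factorized
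form and treats skew shapes.  Subsection~\ref{subsec:semiring} passes to
exterior powers and avoids division.  From now on, \(\mathsf h_n\)denotes the complete homogeneous symmetric polynomial of degree \(n\), with
\(\mathsf h_n=0\) for \(n<0\).

\subsection{Skew Schur polynomials}
\label{subsec:skew}

Let \(\Delta\) be a diagonal matrix with nonzero weights \(\delta_c\).  For a
chain \(R\), the matrix \(\Delta^{-1}R\Delta\) is a chain with weights
\(h_c\delta_{c^+}/\delta_c\).  Hence, if \(A\) has \(r\) rows and \(N\) columns, a
staircase factorization of \(A\) yields one of \(A\Delta\) in \(O(rN)\)
operations.

A \emph{normal form} of a nonsingular upper triangular \(k\times k\) matrix \(U\)
is a staircase factorization with windows \([i,k]\), \(1\le i\le k\).  Since
\(e_iR_j=e_i\) for \(j>i\), it is an identity
\(U=\diag(\sigma_1,\ldots,\sigma_k)R_k\cdots R_1\).

\begin{lemma}[Products and powers]
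\label{lem:powers}
Let \(U\) be given in normal form.  Let \(A\) have \(r\) rows, \(N\ge k\) columns,
and a staircase factorization whose windows all end at the last column.  Then a
staircase factorization of \(A(U\oplus I_{N-k})\) with the same windows is
computed in \(O(rk^2+rN)\) operations.  A normal form of \(U^d\) is computed in
\(O(k^3\log(2+d))\) operations.
\end{lemma}

\begin{proof}
The normal form consists of one diagonal matrix and \(\binom k2\) elementary
factors \(X_c(t)\) with \(c<k\).  Insert them one at a time by
Lemma~\ref{lem:insertion}.  For \(r=N=k\), this multiplies two normal forms in
\(O(k^3)\) operations.  Repeated squaring gives the last assertion.
\end{proof}

\begin{theorem}[Skew shapes]
\label{thm:skew}
Let \(\mu\subseteq\lambda\) be partitions with at most \(\ell\) parts, and
suppose that \(s_{\lambda/\mu}(x_1,\ldots,x_k)\ne0\).  Then
\[
 \SF(s_{\lambda/\mu})
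 =O\bigl(\ell k^3\log(2+\lambda_1/\ell)+\ell^2k^2+\ell^3\bigr).
\]
\end{theorem}

\begin{proof}
Put \(\alpha_i=i-\lambda_i\) and \(\beta_j=j-\mu_j\).  Both sequences are
strictly increasing and lie in \([\alpha_1,\beta_\ell]\), an interval of at most
\(\lambda_1+\ell\) integers.  The Jacobi--Trudi identity
\cite[Chapter~I, Section~5]{Macdonald} reads
\[
 s_{\lambda/\mu}=\det\bigl[\mathsf h_{\beta_j-\alpha_i}\bigr]_{i,j=1}^{\ell}.
\]
Let \(J=X_1(1)\cdots X_{k-1}(1)\), the upper triangular matrix of ones, and let
\(\Delta=\diag(x_1,\ldots,x_k)\).  Summing over weakly increasing sequences of
indices gives
\begin{equation}
\label{eq:h-transfer}
 \bigl(J(\Delta J)^n\bigr)_{1,k}=\mathsf h_n(x),\qquad n\ge0 .
\end{equation}

\emph{The construction.}
We build a matrix with \(N=k+\ell\) columns, starting with no rows.  For
\(\tau=\alpha_1,\alpha_1+1,\ldots,\beta_\ell\), perform the following steps.
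\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If \(\tau=\alpha_i\) for some \(i\), place a new row \(e_1\) on top.
\item Multiply by \(J\oplus I_\ell\).
\item If \(\tau=\beta_j\) for some \(j\), put \(f=N+1-j\).  Multiply by
\(X_k(1)\cdots X_{f-1}(1)\), and then multiply the columns
\(k+1,\ldots,f-1\) by an auxiliary variable \(\eta\).
\item Multiply by \(\Delta\oplus I_\ell\).
\end{enumerate}
Let \(F(\eta,x)\) be the determinant of the last \(\ell\) columns of the final
matrix.  It is a polynomial in \(\eta\).

Suppose that \(\eta=0\).  Before step (c), the columns \(k+1,\ldots,f\) are then
zero.  That step copies column \(k\) into column \(f\) and changes nothing else.
By \eqref{eq:h-transfer}, the row introduced at time \(\alpha_i\) receives the
entry \(\mathsf h_{\beta_j-\alpha_i}\) in column \(N+1-j\).  The last \(\ell\)
columns thus form the Jacobi--Trudi matrix with both its rows and its columns
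reversed, and
\[
 F(0,x)=s_{\lambda/\mu}(x).
\]

\emph{The cost.}
Regard \(\eta\) as a further input, and maintain a staircase factorization with
all windows equal to \([1,N]\).  Step (a) adds an identity chain and costs
nothing.  There are at most \(2\ell\) times at which (a) or (c) occurs, and each
costs \(O(\ell N)\) operations.

The other times form at most \(2\ell\) runs.  A run of length \(d\) multiplies
the matrix by \((J\Delta)^d\oplus I_\ell\).  A normal form of \(J\Delta\) is
obtained from that of the identity in \(O(k^2)\) operations.  By
Lemma~\ref{lem:powers}, the run therefore costs
\(O(k^3\log(2+d)+\ell k^2+\ell N)\).  The lengths of the runs have sum at most
\(\lambda_1+\ell\), so concavity of the logarithm gives
\(\sum\log(2+d)=O(\ell\log(2+\lambda_1/\ell))\).  Deleting the first \(k\) columns
and taking the determinant costs \(O(k\ell^2+\ell^3)\).  Thus \(F\) has a
subtraction-free circuit of the stated size.

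\emph{Removal of \(\eta\).}
Each gate of this circuit has an expansion \(\eta^\nu(g(x)+O(\eta))\) with
\(\nu\in\Z\) and \(g\ne0\).  We compute the leading coefficients \(g\) gate by
gate.  They multiply at a product gate and divide at a quotient gate.  At a sum
gate they add if the two orders are equal, with no cancellation because they are
nonzero weights.  If the orders differ, the coefficient of smaller order is
retained.  This gives a subtraction-free circuit of no larger size for the
leading coefficient of \(F\), which is \(s_{\lambda/\mu}\).
\end{proof}

\subsection{Circuits without division}
\label{subsec:semiring}

If all the minors of each power are stored, no refactorization is needed and no
division occurs.  The cost becomes exponential in \(k\), but not in \(k^2\).

\begin{theorem}[Semiring complexity]
\label{thm:semiring}
For every partition \(\lambda\) with at most \(k\) parts,
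\[
 \SR\bigl(s_\lambda(x_1,\ldots,x_k)\bigr)=O\bigl(8^k\log(2+\lambda_1)\bigr).
\]
\end{theorem}

\begin{proof}
Let \(B\) be the upper bidiagonal matrix with diagonal \(x_1,\ldots,x_k\) and unit
superdiagonal.  The \(j\)-th entry of \(e_1B^n\) is
\(\mathsf h_{n-j+1}(x_1,\ldots,x_j)\), which is the divided difference of \(w^n\)
at \(x_1,\ldots,x_j\).  With \(l_i=\lambda_i+k-i\), equations
\eqref{eq:bialternant} and \eqref{eq:Newton} give
\[
 e_1B^{l_k}\wedge e_1B^{l_{k-1}}\wedge\cdots\wedge e_1B^{l_1}
 =s_\lambda(x)\;e_1\wedge\cdots\wedge e_k .
\]
Define
\[
 \omega_1\coloneq e_1,\qquad
 \omega_{r+1}\coloneq
 e_1\wedge\bigl(\omega_r\,(\Lambda^rB)^{\,l_r-l_{r+1}}\bigr),
 \qquad 1\le r<k,
\]
where \(\Lambda^rB\) is the matrix of minors of order \(r\).  By induction,
\[
 \omega_r=e_1\wedge e_1B^{l_{r-1}-l_r}\wedge\cdots\wedge e_1B^{l_1-l_r}.
\]
Hence \(s_\lambda\) is \((x_1\cdots x_k)^{l_k}\) times the only coordinate of
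\(\omega_k\).

Every minor of \(B\) is zero or a product of entries of \(B\), and exterior
multiplication on the left by \(e_1\) introduces no sign.  Forming \(\Lambda^rB\)
costs at most \(k\binom kr^2\) multiplications.  Its power of exponent
\(l_r-l_{r+1}\le\lambda_1+1\) costs \(O(\binom kr^3\log(2+\lambda_1))\) additions
and multiplications.  The theorem follows from \(\sum_r\binom kr^3\le8^k\) and
\(k\sum_r\binom kr^2\le k4^k\le8^k\).
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

Positive bidiagonal factors encode all the minors of a staircase matrix with few
parameters.  Local refactorization preserves this economy under the operations
that halve exponents.  We summarize the consequences in the order of the
Introduction.

\begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=*]
\item Every Schur polynomial has subtraction-free complexity
\(O(k^3\log(2+\lambda_1/k))\).  This solves the problem posed in \cite{FGNS}.
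Up to a polynomial, the subtraction-free complexity is \(k+\log\lambda_1\), as it
is when subtraction is allowed.

\item Once the repeated squares of the variables are known to working precision,
the relative error of the circuit is of the order of its size bound times the
unit roundoff.

\item Skew Schur polynomials have subtraction-free circuits of size polynomial in
the number of variables and the binary length of the shape.  Schur polynomials
have division-free circuits of size \(O(8^k\log(2+\lambda_1))\).
\end{enumerate}

Several questions remain.  We do not know whether the exponent \(3\) in
Theorem~\ref{thm:main} is optimal, or whether the root-squaring step has an
analogue for skew shapes.  We also do not decide whether \(\SR(s_\lambda)\) is
bounded by a polynomial in \(k\) and \(\lambda_1\), a separate question raised in
\cite{FGK} and repeated in \cite{FGNS}.  Theorem~\ref{thm:semiring} gives such a
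bound in the range \(k=O(\log\lambda_1)\).  For spanning-tree polynomials, division
is known to give an exponential saving \cite{FGK,JerrumSnir}.  By
Theorem~\ref{thm:main}, any lower bound on \(\SR(s_\lambda)\) that is
superpolynomial in \(k\) and \(\log\lambda_1\) would give a superpolynomial saving
for Schur polynomials.

\end{document}
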